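\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb H}
\newcommand{\Oc}{\mathbb O}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ph}{\varphi}
\newcommand{\oi}{\mathbf i}
\newcommand{\oj}{\mathbf j}
\newcommand{\ok}{\mathbf k}
\newcommand{\oee}{\mathbf e}
\newcommand{\jm}{\mathbf j_M}
\newcommand{\spm}{\mathcal S_-}
\numberwithin{equation}{section}

\begin{document}

\title[Calibrated Sub-Bundles via the Gauss Map]
{Calibrated Sub-Bundles of $\R^7$ and $\R^8$ \\ via the Gauss Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C38, 53A10}

\begin{abstract}
We give a short common proof of the theorems of Ionel, Karigiannis and
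Min-Oo on associative, coassociative and Cayley bundles over a surface
in $\R^4$. Each of their bundles is defined by a quaternionic equation
$uq = qn$, where $n$ is a component of the Gauss map. Differentiating
this equation shows that the total space is Cayley exactly when $u$
and $n$ are holomorphic. The argument also corrects one clause of the
original Cayley theorem.
\end{abstract}

\maketitle

\section{Introduction} \label{introsec}

Harvey and Lawson~\cite{HL} showed that the conormal bundle of an
austere submanifold of $\R^m$ is special Lagrangian. Ionel,
Karigiannis and Min-Oo~\cite{IKM} found analogues for the exceptional
calibrations. Over a surface $M^2 \subset \R^4$, the bundle
$\wedge^2_-(\R^4) \cong \R^7$ splits into a line bundle $E$ and a
plane bundle $F$, and the spinor bundle $\spm(\R^4) \cong \R^8$ splits
into two eigenbundles of Clifford multiplication by the tangent plane.
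Their main result has three parts: $F$ is coassociative iff $M$ is
superminimal with the appropriate sign, $E$ is associative iff $M$ is
minimal, and each eigenbundle is Cayley iff $M$ is minimal.

The three parts are proved separately in~\cite{IKM}. In each case a
basis of the bundle is differentiated in a frame which is normal at a
point, and then the $3$-form, the associator or the four-fold cross
product is expanded in components. The extensions to the
Bryant--Salamon metrics~\cite{KM} and to twisted bundles~\cite{KL, Me}
also work case by case in adapted frames, although~\cite{KM, Me}
replace the octonion multiplication table by differential forms.

Here one calculation replaces all three. Identify $\R^4$ with $\Q$,
and let $n : M \to S^2 \subset \imag \Q$ be the map such that right
multiplication by $n$ rotates the tangent plane through a right angle.
For any map $u : M \to S^2$, the equation $uq = qn$ defines a rank $2$
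bundle $V_u$ over $M$. Theorem~\ref{mainthm} says that $V_u$ is Cayley
iff $u$ and $n$ are holomorphic. Its proof uses no basis of sections
and only one triple product of octonions. The choices $u = -n$,
$u = n$ and $u = \text{constant}$ then give the coassociative,
associative and Cayley theorems (Theorems~\ref{coassthm},
\ref{assthm} and~\ref{cayleythm}).

One clause of~\cite{IKM} cannot be proved as it is printed. (We refer
throughout to the arXiv version.) To speak of eigenbundles one needs a
complex structure on the spinors. For every constant choice we prove
the Cayley theorem for both eigenbundles. The choice made
in~\cite{IKM} varies along $M$. For it we prove the stated result for
the first eigenbundle, but the second eigenbundle is just $F$, and
minimality is not enough to make it Cayley. We give the exact
condition in Theorem~\ref{cayleythm} and a counterexample in
Section~\ref{examplesec}.

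The tools are not new. The description of planes in $\Q$ by equations
$uq = qn$ is taken from Burstall, Ferus, Leschke, Pedit and
Pinkall~\cite[Lemma 2]{BFLPP}, whose right normal vector is our $-n$.
The characterization of minimal and superminimal surfaces by the Gauss
map is classical~\cite{HO, ES}; we reprove what we need in
Section~\ref{gausssec}. The idea of using the triple cross product
with a ruling plane as a complex structure, so that the Cayley
condition becomes a Cauchy--Riemann equation, is in Lotay's work on
$2$-ruled $4$-folds~\cite{L}; see also Fox~\cite{F}. What we add is
the observation that for the bundles $V_u$ this equation separates
into the same condition on $u$ and on $n$, and that this accounts for
all three constructions. The only outside facts we use are the basic
properties of the Cayley form recalled in Section~\ref{cayleyformsec}.

\section{The Gauss Map of an Immersion $M^2 \subset \R^4$}
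\label{gausssec}

Orient $\R^4 = \Q$ by $1, \oi, \oj, \ok$, and let $S^2$ be the unit
sphere in $\imag \Q$. Let $M$ be an immersed surface. Our statements
are local, so we take $M$ to be oriented. This orients the normal
bundle, and we write $J$ for the positive rotation through a right
angle in both $T(M)$ and $N(M)$. As in~\cite{HL, IKM}, the second
fundamental form in the normal direction $\nu$ is the symmetric
operator $A^{\nu} X = (\nabla_X \nu)^T$.

For an oriented orthonormal basis $e_1, e_2$ of $T_x(M)$, put
\[
n = \bar e_1 e_2 \in S^2, \qquad C = \spn\{1, n\}.
\]
The elements of $C$ commute with $n$, and those of $C^{\perp}$
anticommute with $n$. For any unit $m \in C^{\perp}$, the basis
$e_1, e_1 n, e_1 m, e_1 n m$ of $\Q$ is orthonormal and positively
oriented, and $e_1 n = e_2$. Hence $T_x(M) = e_1 C$,
$N_x(M) = e_1 C^{\perp}$, and
\begin{equation} \label{Jeq}
JX = Xn, \qquad J\nu = -\nu n
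\end{equation}
for $X$ tangent and $\nu$ normal. In particular $n$ does not depend on
the basis. We call $n : M \to S^2$ the \emph{Gauss map}.

Left multiplication by $u \in S^2$ is the usual complex structure on
$T_u S^2$. So a map $u : M \to S^2$ is holomorphic iff
\[
Du(X) := du(JX) - u \, du(X)
\]
vanishes for all $X$. Both $du(X)$ and $Du(X)$ are tangent to $S^2$ at
$u$, and so they anticommute with $u$.

\begin{lemma} \label{gausslemma}
\begin{enumerate}
\item[(a)] $dn = 0$ iff $A^{J\nu} = -JA^{\nu}$ for all normal $\nu$.
\item[(b)] $Dn = 0$ iff $M$ is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiate $J\nu = -\nu n$ along $X$ and take tangential parts.
Right multiplication by $n$ preserves $T(M)$ and $N(M)$, and
$\nu \, dn(X) \in e_1 C^{\perp} C^{\perp} \subset e_1 C$ is tangent.
Thus
\[
\nu \, dn(X) = -(A^{J\nu} + JA^{\nu}) X,
\]
which gives (a). A symmetric operator $S$ on a plane satisfies
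$SJ + JS = (\tr S) J$, or equivalently $S - JSJ = (\tr S) I$. Applying
the last display to $(\nu, JX)$ and to $(J\nu, X)$, we find
\begin{align*}
\nu \, Dn(X) &= \nu \, dn(JX) + (J\nu) \, dn(X) \\
&= (A^{\nu} - JA^{\nu}J) X - (A^{J\nu}J + JA^{J\nu}) X \\
&= (\tr A^{\nu}) X - (\tr A^{J\nu}) JX,
\end{align*}
which gives (b).
\end{proof}

\section{A Bundle Construction of Cayley Submanifolds}
\label{generalsec}

\subsection{The Cayley form} \label{cayleyformsec}

The octonions are $\Oc = \Q \oplus \Q\oee$, with product
\begin{equation} \label{producteq}
(a + b\oee)(c + d\oee) = (ac - \bar d b) + (da + b \bar c)\oee .
\end{equation}
This product is multiplicative on norms. We recall from
\cite[Section IV.1]{HL} that the Cayley form $\Phi$ is an alternating
$4$-form on $\Oc$ with
$\Phi(w,x,y,z) = \langle w, x(\bar y z) \rangle$ whenever $x,y,z$ are
pairwise orthogonal, and that
\begin{equation} \label{Phieq}
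\Phi = 1^* \wedge \ph + *\ph, \qquad
\ph(x,y,z) = \langle xy, z \rangle \quad \text{on } \imag \Oc .
\end{equation}
Associative, coassociative and Cayley submanifolds are those
calibrated by $\ph$, $*\ph$ and $\Phi$ respectively, always for a
suitable choice of orientation. By~\eqref{Phieq}, a $3$-fold
$L \subset \imag \Oc$ is associative iff $\R \times L$ is Cayley, and
a $4$-fold in $\imag \Oc$ is coassociative iff it is Cayley.

If $x,y,z$ are orthonormal, then $x(\bar y z)$ is a unit vector, and
it is orthogonal to $x,y,z$ because $\Phi$ is alternating. So a
$4$-plane $P$ containing pairwise orthogonal nonzero vectors $x,y,z$
satisfies
\begin{equation} \label{testeq}
P \text{ is Cayley} \iff x(\bar y z) \in P .
\end{equation}

\subsection{The bundles $V_u$}

Given a smooth map $u : M \to S^2$, let $V_u \subset M \times \Q$ have
fibres
\[
V_u = \{ q \in \Q : uq = qn \} .
\]
At any point we can write $u = p n \bar p$ for a unit quaternion $p$,
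and then $V_u = pC$ and $V_{-u} = pC^{\perp}$. Hence $V_u$ is a rank
$2$ bundle with orthogonal complement $V_{-u}$, and both are preserved
by $q \mapsto uq$ and by $q \mapsto qn$. We immerse the total space in
$\Oc$ by $(x,q) \mapsto q + x\oee$.

\begin{thm} \label{mainthm}
The total space of $V_u$ is Cayley iff $Dn = 0$ and $Du = 0$.
\end{thm}

\begin{proof}
Fix a point $(x,q)$ of $V_u$, extend $q$ to a local section, and let
$B(X)$ be the component of $dq(X)$ in $V_{-u}$. The tangent space at
$(x,q)$ is
\[
P = V_u \oplus \{ B(X) + X\oee : X \in T_x(M) \} .
\]
Differentiating $uq = qn$ gives
$u \, dq - dq \, n = q \, dn - du \, q$. The map $w \mapsto uw - wn$
is zero on $V_u$ and is $w \mapsto 2uw$ on $V_{-u}$, so
\begin{equation} \label{Beq}
2u B(X) = q \, dn(X) - du(X) \, q .
\end{equation}

Take a unit vector $p \in V_u$, so that $p n \bar p = u$, and take
$X \neq 0$. The vectors $pn$, $p$ and $B(X) + X\oee$ of $P$ are
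pairwise orthogonal. By~\eqref{producteq} and~\eqref{Jeq},
\[
(pn) \bigl( \bar p \, (B(X) + X\oee) \bigr)
= p n \bar p \, B(X) + (X \bar p \, p n)\oee
= u B(X) + (JX)\oee .
\]
Since $uB(X) \in V_{-u}$, the test~\eqref{testeq} says that $P$ is
Cayley iff $B(JX) = uB(X)$. By~\eqref{Beq} and $uq = qn$,
\[
2u \bigl( B(JX) - uB(X) \bigr) = q \, Dn(X) - Du(X) \, q .
\]
Therefore the total space is Cayley iff
\[
q \, Dn(X) = Du(X) \, q \qquad \text{for all $X$ and all } q \in V_u .
\]
This certainly holds if $Dn$ and $Du$ vanish. Conversely, if it holds,
apply it to $qn$ and to $q \neq 0$:
\[
qn \, Dn(X) = Du(X) \, qn = q \, Dn(X) \, n = -qn \, Dn(X) .
\]
Hence $Dn = 0$, and then $Du = 0$.
\end{proof}

\section{The Three Exceptional Constructions} \label{exceptionalsec}

It remains to recognize the bundles of~\cite{IKM} among the $V_u$.

\subsection{The space $\wedge^2_-(\R^4)$}

To $q \in \imag \Q$ associate the $2$-form
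$\omega_q(X,Y) = \langle Xq, Y \rangle$. In the standard coordinates
of $\R^4$,
\[
\omega_{\oi} = dx^{12} - dx^{34}, \qquad
\omega_{\oj} = dx^{13} - dx^{42}, \qquad
\omega_{\ok} = dx^{14} - dx^{23},
\]
so the total space $\wedge^2_-(\R^4)$ is identified with
$\imag \Q \oplus \Q\oee = \imag \Oc$. By~\eqref{producteq}, $\ph$ is
the volume form on $\imag \Q$, it satisfies
$\ph(q, X\oee, Y\oee) = \omega_q(X,Y)$, and it has no other
components. This is the $\mathrm G_2$-structure
of~\cite[Section 4.1]{IKM}.

The bundle $E$ is defined to be the span of
$e^1 \wedge e^2 - \nu^1 \wedge \nu^2$, where $e^1, e^2, \nu^1, \nu^2$
is an oriented orthonormal coframe adapted to $M$, and $F$ is its
orthogonal complement in $\wedge^2_-$. By~\eqref{Jeq} this $2$-form is
$\omega_n$. Thus $E = \R n$ and
\begin{equation} \label{EFeq}
V_n = C = \R \oplus E, \qquad V_{-n} = C^{\perp} = F .
\end{equation}

\subsection{Coassociative and Associative Submanifolds of
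$\wedge^2_-(\R^4)$}

\begin{thm}[{\cite[Theorem 4.2.1]{IKM}}] \label{coassthm}
The total space of $F$ is coassociative iff $A^{J\nu} = -JA^{\nu}$ for
all normal vectors $\nu$.
\end{thm}

\begin{proof}
By~\eqref{EFeq} and Theorem~\ref{mainthm}, $F$ is coassociative iff
$n$ and $-n$ are both holomorphic. Since $Dn + D(-n) = -2n \, dn$,
this happens iff $dn = 0$. Apply Lemma~\ref{gausslemma}(a).
\end{proof}

\begin{thm}[{\cite[Theorem 4.3.1]{IKM}}] \label{assthm}
The total space of $E$ is associative iff $M$ is minimal.
\end{thm}

\begin{proof}
By~\eqref{EFeq}, $E$ is associative iff $V_n$ is Cayley, which by
Theorem~\ref{mainthm} means $Dn = 0$. Apply Lemma~\ref{gausslemma}(b).
\end{proof}

\subsection{The space $\spm(\R^4)$}

In~\cite[Section 4.4]{IKM} the fibre of $\spm$ is $\Q \subset \Oc$,
the total space is $\Q \oplus \Q\oee$ with the form $\Phi$, and a
vector $X$ acts on spinors through left multiplication by $X\oee$.
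By~\eqref{producteq}, the tangent plane of $M$ acts by the operator
\[
r(q) = (e_1\oee)\bigl( (e_2\oee) q \bigr) = -q \, \bar e_2 e_1 = qn .
\]
Left multiplication by any $u \in S^2$ is a complex structure on
$\spm$ which commutes with $r$, and the eigenbundles of $r$ for this
complex structure are $V_u$ and $V_{-u}$. The choice made
in~\cite{IKM} is $u = \jm := (e_1\oee)(e_2\oee)$, and $\jm = n$.

\subsection{Cayley Submanifolds of $\spm(\R^4)$}

\begin{thm}[{cf.~\cite[Theorem 4.5.1]{IKM}}] \label{cayleythm}
\mbox{}
\begin{enumerate}
\item[(a)] For any constant $u \in S^2$, each of the eigenbundles
$V_{\pm u}$ is Cayley iff $M$ is minimal.
\item[(b)] The eigenbundle $V_{+\jm}$ is Cayley iff $M$ is minimal.
\item[(c)] The eigenbundle $V_{-\jm}$ is Cayley iff
$A^{J\nu} = -JA^{\nu}$ for all normal vectors $\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
Constant maps are holomorphic, so (a) follows from
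Theorem~\ref{mainthm} and Lemma~\ref{gausslemma}(b).
By~\eqref{EFeq}, parts (b) and (c) are Theorems~\ref{assthm}
and~\ref{coassthm}.
\end{proof}

\begin{rmk}
In~\cite[Theorem 4.5.1]{IKM} the condition in (c) is given as
minimality. The proof there differentiates $rq = \jm q$ as though
$\jm$ were constant, so the bundles it actually tests are those of
part (a). The omitted term is $du(X) \, q$ in~\eqref{Beq}. It is
harmless when $u = n$ but not when $u = -n$.
\end{rmk}

\section{An Explicit Example} \label{examplesec}

The catenoid
$x(s,t) = \cosh s \, (\oi \cos t + \oj \sin t) + s \ok$ is minimal in
$\imag \Q \subset \R^4$. Its Gauss map is
\[
n = -e_1 \times e_2
= \frac{\oi \cos t + \oj \sin t - \ok \sinh s}{\cosh s} .
\]
By Theorem~\ref{assthm}, the points $\tau n + x\oee$ with
$\tau \in \R$ form an associative submanifold of $\R^7$. Since
$u(n+u) = (n+u)n$ for all $u \in S^2$, and $n$ never equals $\pm \ok$,
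Theorem~\ref{cayleythm}(a) gives the two Cayley submanifolds
\[
\{ (n \pm \ok)(\tau_1 + \tau_2 n) + x\oee \; : \;
s, t, \tau_1, \tau_2 \in \R \} \subset \R^8 .
\]

On the other hand $dn \neq 0$, so $V_{-\jm} = F$ is not Cayley,
although $M$ is minimal. This can be confirmed without
Theorem~\ref{mainthm}. Choose $X$ with $dn(X) \neq 0$, a local section
$q$ of $F$ whose value at the given point is $dn(X)$, and a unit
vector $p$ in that fibre. Then $p$, $pn$ and $dq(X) + X\oee$ are
tangent to $F \subset \imag \Oc$. Since $p^2 = -1$ and
$\langle q, n \rangle \equiv 0$,
\[
\ph \bigl( p, \, pn, \, dq(X) + X\oee \bigr)
= -\langle n, dq(X) \rangle = \langle dn(X), q \rangle
= |dn(X)|^2 \neq 0 ,
\]
whereas $\ph$ vanishes on every coassociative
submanifold~\cite[Section IV.1]{HL}.

\end{document}
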